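\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\Ob}{\Omega_b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\bfpsi}{\boldsymbol\psi}
\newcommand{\bfsigma}{\boldsymbol\sigma}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sT}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
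\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Universal Dynamics under Steady Forcing in Nonlinear Poroelasticity\\ and Multilayered Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behavior of quasi-static Biot poroelasticity when the permeability depends on the fluid content. We treat the multilayered Biot--plate--Stokes system of Bociu, \v Cani\'c, Muha and Webster, and also a single Biot body of any smooth shape. If the permeability is constant, every solution driven by time-independent data converges to a steady state. We prove that every nonconstant smooth permeability law allows arbitrary finite-dimensional dynamics instead. Given any smooth flow on a closed manifold, there are smooth time-independent fluid sources and loads for which the system has an exponentially attracting invariant manifold carrying that flow, up to an arbitrarily small $C^r$ error and a constant change of time scale. In particular, steady forcing can produce stable periodic orbits and chaotic attractors. The proof constructs steady states with any prescribed number of neutral modes, which are trapped in thin tubes and interact through the elastic response of the boundary, and then reduces the problem to a center manifold.
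\end{abstract}

\section{Introduction and Literature Review}

Biot's model \cite{biot} couples Darcy flow to the deformation of a porous solid. It was introduced to describe consolidation, the relaxation of a loaded saturated medium to a steady state, and its linear theory is well understood \cite{zenisek,show}. In soft tissues and gels the permeability changes with the fluid content. The resulting nonlinear model was analyzed by Cao, Chen and Meir \cite{cao}, by Bociu, Guidoboni, Sacco and Webster \cite{bgsw}, and in \cite{BW,BMW}. These works construct weak solutions and give conditional uniqueness results.

Motivated by arterial walls and by the design of a bioartificial pancreas, Bociu, \v Cani\'c, Muha and Webster \cite{BCMW} coupled this model to a Stokes flow through the poroelastic plate of \cite{mikelic}. They proved existence of weak solutions and a weak--strong uniqueness criterion. Later work on filtration systems has addressed linear uniqueness \cite{AW}, semigroup generation \cite{ARW}, inertial limits \cite{LLW} and moving interfaces \cite{KCM}. Stability of the multilayered dynamics is named in \cite{ARW} as a subject for future work.

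For a perfused tissue or device, the next question after existence is whether steady operating conditions lead to a steady flow. {\bf Does a nonlinear poroelastic medium with time-independent sources and loads settle down?} There are good reasons to expect that it does. The solid has no inertia, the Stokes equation has no convection, and the energy decays when there is no source. Moreover, the fluid content differs from a multiple of the pressure only by a harmonic function. Without that correction it would solve a scalar diffusion equation with a comparison principle. Studies of steadily driven soft porous media, such as \cite{macminn}, accordingly describe steady responses. We know of no earlier proof that the model can oscillate under steady data.

{\bf We show that the answer is negative for every nonconstant smooth permeability law}, and that no restriction on the finite-dimensional dynamics remains. Every smooth flow on a closed manifold occurs, up to a small error, on an exponentially attracting invariant manifold (Theorem \ref{main}). The geometry, the material constants and the permeability law are given in advance; only the steady data are chosen. Incompressible constituents are allowed. Near the attractor, weak solutions are unique, so the phenomenon does not depend on the notion of solution. It follows that consolidation holds for all steady data if and only if the permeability is constant (Corollary \ref{dichotomy}).

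The mechanism is the following. A steady pressure gradient acts on perturbations of the fluid content as a drift. We use this drift to trap perturbations in thin closed tubes that leak slowly. Fluid stored in one tube stresses the skeleton, the boundary reflects this stress as a harmonic dilation, and the dilation changes the leakage from every other tube. The reflection is reciprocal. However, a tube can store fluid in one place and leak in another, and this makes the interaction matrix arbitrary.

The general scheme is Pol\'a\v cik's method of realization of vector fields \cite{polacik,DP}. We follow the form given to it by Vakulenko, who reduces to a quadratic system with a freely adjustable linear part. The closest result of this type is his theorem on the Oberbeck--Boussinesq equations \cite{vakulenko}, in which the viscosity and the boundary coefficients are among the adjustable parameters. The simulation of general flows by quadratic systems goes back to Korzukhin \cite{korzukhin}; see also \cite{vakulenko,torres}. Thin fibers are known to produce nonlocal effects in three-dimensional diffusion \cite{BB,CS}, and approximation by graphs was used to prescribe eigenvalues in \cite{CdV}. The new part of our argument is the construction of the neutral modes in Section \ref{sec:linear}, together with the stability of all other modes and the computation of the nonlinear interaction.

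The result has limits. The sources and loads are smooth, but they have fine spatial structure and are not small. The attractors are local. We work in three dimensions and neglect the inertia of the plate, which is one of the regimes of \cite{BCMW}. We do not know whether fluid sources alone, or boundary data alone, can produce the same behavior.

\section{Mathematical Formulation}

\subsection{Spatial Domain}
Let $\TT=\R^2/\mathbb Z^2$. In the multilayered problem the Biot layer, the free fluid and the pore space of the plate occupy
$$\Ob=\TT\times(0,1),\qquad \Omega_f=\TT\times(-1,0),\qquad \Omega_p=\TT\times(-h/2,h/2).$$
The transverse variable in $\Omega_p$ is $s$, and superscripts $\pm$ denote traces at $s=\pm h/2$. For a single body, $\Ob\subset\R^3$ is any bounded connected smooth domain. Integrals with no stated domain are over $\Ob$.

\subsection{Mathematical Models}
Throughout, $\mu_b,\alpha_b,\alpha_p,c_p,k_p,D,\gamma,\rho_f,\mu_f>0$ and $\lambda_b,c_b,\beta\ge0$ are arbitrary fixed constants, and $\bD$ is the symmetrized gradient.

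\subsubsection{Biot Model in $\Ob$}
The displacement $\bfeta$, the pore pressure $p_b$ and the fluid content $\zeta$ satisfy
\begin{equation}\label{biot}
\begin{cases}
-\nabla\cdot\bfsigma_b=\mathbf F_b,\qquad &\bfsigma_b=2\mu_b\bD(\bfeta)+(\lambda_b\nabla\cdot\bfeta-\alpha_bp_b)\boldsymbol I,\\
\zeta_t-\nabla\cdot(k(\zeta)\nabla p_b)=S,&\zeta=c_bp_b+\alpha_b\nabla\cdot\bfeta .
\end{cases}
\end{equation}

\begin{assumption}\label{assk}
The permeability $k\in C^\infty(\R)$ satisfies $0<k_{\min}\le k\le k_{\max}$.
\end{assumption}

\subsubsection{Poroelastic Plate and Stokes Models}
The plate displacement $w$, the plate pressure $p_p$ and the fluid variables $(\bu,p_f)$ satisfy
\begin{equation}\label{plate}
\begin{cases}
D\Delta^2w+\gamma w+\alpha_p\Delta\displaystyle\int_{-h/2}^{h/2}sp_p\,ds=(\bfsigma_b-\bfsigma_f)\be_3\cdot\be_3&\text{on }\TT,\\
(c_pp_p-\alpha_ps\Delta w)_t-k_p\partial_s^2p_p=0&\text{in }\Omega_p,\\
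\rho_f\bu_t=\nabla\cdot\bfsigma_f,\quad \nabla\cdot\bu=0,\quad \bfsigma_f=2\mu_f\bD(\bu)-p_f\boldsymbol I&\text{in }\Omega_f .
\end{cases}
\end{equation}

\subsubsection{Coupling and Boundary Conditions}
At $x_3=0$ we impose the conditions of \cite{BCMW}:
\begin{equation}\label{coupling}
\begin{gathered}
\bfeta=w\be_3,\qquad p_b=p_p^+,\qquad k(\zeta)\partial_3p_b=k_p(\partial_sp_p)^+,\\
w_t-u_3=k_p(\partial_sp_p)^-,\qquad -\bfsigma_f\be_3\cdot\be_3=p_p^-,\qquad -\bfsigma_f\be_3\cdot\be_i=\beta u_i\quad(i=1,2).
\end{gathered}
\end{equation}
{\bf Problem (ML)} consists of \eqref{biot}--\eqref{coupling}, with $\bu=0$ at $x_3=-1$, and $\bfsigma_b\be_3=0$, $\partial_3p_b=0$ at $x_3=1$.

{\bf Problem (B)} consists of \eqref{biot} on a bounded domain, with a prescribed traction $\bfsigma_b\mathbf n=\mathbf t$ and either $p_b=0$ (drained) or $\partial_{\mathbf n}p_b=0$ (sealed) on $\partial\Ob$. Here $(\mathbf F_b,\mathbf t)$ exerts no net force or torque, and $\bfeta$ is taken modulo rigid motions.

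By \emph{steady data} we mean smooth time-independent $\mathbf F_b$ and $S$, together with $\mathbf t$ for (B), such that $\int S=0$.

\section{Energy, Function Spaces, and Weak Formulation}

\subsection{The Energy}
We eliminate the displacements. For (ML), let $\cV$ be the space of states $X=(p_X,p_p,\bu)$ such that
$$p_X\in H^1(\Ob),\quad p_p,\partial_sp_p\in L^2(\Omega_p),\quad p_p^+=p_X|_{x_3=0},\quad \bu\in \mathbf H^1(\Omega_f),\quad\nabla\cdot\bu=0,\quad\bu|_{x_3=-1}=0.$$
On pairs $(\bfpsi,z)\in\mathbf H^1(\Ob)\times H^2(\TT)$ with $\bfpsi|_{x_3=0}=z\be_3$, the elastic form
$$\mathcal E\big((\bfeta,w),(\bfpsi,z)\big)=\int\big(2\mu_b\bD(\bfeta):\bD(\bfpsi)+\lambda_b\nabla\cdot\bfeta\,\nabla\cdot\bfpsi\big)+\int_{\TT}(D\Delta w\Delta z+\gamma wz)$$
is coercive by Korn's inequality. Define $U_X=(\bfeta_X,w_X)$ by
\begin{equation}\label{elastic}
\mathcal E(U_X,(\bfpsi,z))=\alpha_b\int p_X\nabla\cdot\bfpsi-\alpha_p\int_{\Omega_p}sp_p\Delta z+\int_{\TT}p_p^-z\qquad\text{for all }(\bfpsi,z),
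\end{equation}
and put
$$M=\Big(c_b+\frac{\alpha_b^2}{\lambda_b+2\mu_b}\Big)^{-1},\qquad \zeta_X=c_bp_X+\alpha_b\nabla\cdot\bfeta_X,\qquad n_X=M\zeta_X.$$
For $Y=(p_Y,q_p,\bv)$, the energy form and the dissipation form outside $\Ob$ are
\begin{align*}
\fm(X,Y)&=M\Big[c_b\int p_Xp_Y+c_p\int_{\Omega_p}p_pq_p+\rho_f\int_{\Omega_f}\bu\cdot\bv+\mathcal E(U_X,U_Y)\Big],\\
\fe(X,Y)&=k_p\int_{\Omega_p}\partial_sp_p\partial_sq_p+2\mu_f\int_{\Omega_f}\bD(\bu):\bD(\bv)+\int_{\TT}\big[\beta(u_1v_1+u_2v_2)+p_p^-v_3-q_p^-u_3\big].
\end{align*}
For (B), a state is the pressure alone, and $\cV=H^1_0(\Ob)$ or $H^1(\Ob)$. All plate and fluid terms are dropped, so $\fe=0$.

Let $\cH$ be the completion of $\cV$ in the inner product $\fm$. In (ML) and sealed (B), let $\one$ be the state with all pressures equal to $1$ and no velocity. Then $\fm(X,\one)/M$ is the total volume of fluid, up to a constant. Let $\cV_0$ and $\cH_0$ be the subspaces on which it vanishes. In drained (B), put $\cV_0=\cV$ and $\cH_0=\cH$. We use $\fm$ to identify $\cV_0\subset\cH_0\subset\cV_0'$.

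\begin{lemma}\label{structure}
\begin{enumerate}
\item[(a)] $\fe(X,X)\ge0$ and $\fe(\one,\cdot)=\fe(\cdot,\one)=0$. On $\cV_0$ we have $\fe(X,X)+\|\nabla p_X\|_{L^2}^2\ge c\|X\|_\cV^2$.
\item[(b)] $\|p_X\|_{L^2}+\|n_X\|_{L^2}\le C\|X\|_\cH$ and $\|n_X\|_{H^1}\le C\|X\|_\cV$.
\item[(c)] $n_X-p_X$ is harmonic in $\Ob$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The terms $p_p^-v_3-q_p^-u_3$ are skew, and $\int_{\TT}u_3=0$ by the divergence theorem. By the Poincar\'e and Korn inequalities and the constraint on $p_p^+$, the quadratic form controls $\|X-\bar p\one\|_\cV^2$, where $\bar p$ is the mean of $p_X$. On $\cV_0$ we have $|\bar p|\le C\|X-\bar p\one\|_\cV$. The drained case is Poincar\'e's inequality.

(b) Test \eqref{elastic} with $(\bfpsi,0)$, where $\nabla\cdot\bfpsi=p_X$ and $\|\bfpsi\|_{H^1}\le C\|p_X\|_{L^2}$. Such a field exists because part of the boundary is unconstrained. This gives the first bound. The second is $H^2$ regularity for the Lam\'e system, with $p_X\in H^1$ and $w_X\in H^2$.

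(c) The divergence of the momentum balance is $(\lambda_b+2\mu_b)\Delta\nabla\cdot\bfeta_X=\alpha_b\Delta p_X$.
\end{proof}

\subsection{Weak Formulation}
Let $\zeta^F$ be the fluid content produced by the steady loads at zero pressure.

\begin{definition}
A \emph{weak solution} on $(0,T)$ is a function $X\in L^2(0,T;\cV)\cap H^1(0,T;\cV')\subset C([0,T];\cH)$ such that
\begin{equation}\label{weak}
\frac1M\frac d{dt}\fm(X,Y)+\fe(X,Y)+\int k(\zeta_X+\zeta^F)\nabla p_X\cdot\nabla p_Y=\int Sp_Y\qquad\text{for all }Y\in\cV.
\end{equation}
\end{definition}

For (ML), this is the weak formulation of \cite{BCMW} without solid inertia, after elimination of $(\bfeta,w)$. Taking $Y=\one$ shows that the total volume of fluid is conserved.

\subsection{Function Spaces for Strong Solutions}
For (ML), let $J=1-\partial_1^2-\partial_2^2$ and set
$$E_1=J^{-1}\cV_0,\qquad E_0=J^{-1}\cV_0',\qquad \mathbb A=H^2(\TT;C[0,1]),\qquad\mathbb F=H^2(\TT;L^2(0,1))^3.$$
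For (B), set $E_0=\cH_0$, $\mathbb A=W^{1,7/2}(\Ob)$, $E_1=\cV_0\cap H^2(\Ob)$ and $\mathbb F=\mathbf H^1(\Ob)$. In the sealed case we add the conditions $\partial_{\mathbf n}p=0$ to $E_1$ and $\mathbf F\cdot\mathbf n=0$ to $\mathbb F$. In both problems the phase space is the real interpolation space
$$E_*=(E_0,E_1)_{7/8,8}\subset\cH_0 .$$
It is the trace space of $W^{1,8}(0,T;E_0)\cap L^8(0,T;E_1)$.

\begin{lemma}\label{strong}
Let $k_*>0$, and let $\mathcal A$ be the operator of the form $\fa(X,Y)=k_*^{-1}\fe(X,Y)+\int\nabla p_X\cdot\nabla p_Y$ on $\cV_0$.
\begin{enumerate}
\item[(a)] $-\mathcal A$ generates an exponentially stable analytic semigroup on $E_0$, with domain $E_1$.
\item[(b)] $\mathbb A\subset L^\infty$ is a Banach algebra, composition with a smooth function is a smooth map on $\mathbb A$, and $\mathbb A\cdot\mathbb F\subset\mathbb F$. The map sending $\mathbf F$ to the functional $Y\mapsto\int\mathbf F\cdot\nabla p_Y$ is bounded from $\mathbb F$ to $E_0$.
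\item[(c)] The maps $X\mapsto n_X$, $E_*\to\mathbb A$, and $X\mapsto\nabla p_X$, $E_1\to\mathbb F$, are bounded. For $\mathbf F\in C_c^\infty(\Ob)^3$, the map $X\mapsto n_X\mathbf F$, $E_1\to\mathbb F$, is compact.
\item[(d)] $\|n_X\mathbf F\|_{L^2}\le C\|X\|_\cH^{1/2}\|X\|_\cV^{1/2}\|\mathbf F\|_{\mathbb F}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider (ML). Horizontal translations preserve $\fm$ and $\fa$, so $\mathcal A$ commutes with $J$. Thus (a) is the generation theorem for coercive forms on $\cV_0'$. Part (b) follows from $H^2(\TT)\subset W^{1,4}(\TT)\subset C(\TT)$, which holds for Banach-valued functions. Agmon's inequality in $x_3$ and Lemma \ref{structure}(b) give, on $\cV_0$,
$$\|n_X\|_{L^2(\TT;C[0,1])}\le C\|X\|_\cH^{1/2}\|X\|_\cV^{1/2}\le C\|X\|_{\cV_0'}^{1/4}\|X\|_\cV^{3/4}.$$
This proves (d). Applied to horizontal derivatives of order at most two, it shows that $X\mapsto n_X$ maps $(E_0,E_1)_{3/4,1}\supset E_*$ into $\mathbb A$. Rellich's theorem, applied to the same derivatives, gives the compactness.

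For (B), $\mathcal A$ is positive and self-adjoint on $E_0$, with domain $E_1$ by elliptic regularity. The map $X\mapsto n_X$ is bounded on $L^2$ and on $H^2$, so it maps $E_*$ into $B^{7/4}_{2,8}\subset W^{1,7/2}$. The remaining claims follow from H\"older's inequality with exponents $3$ and $6$, and from the Sobolev and Rellich theorems.
\end{proof}

\section{Statement of Main Results and Proof Strategy}

All statements hold for both (ML) and (B), under Assumption \ref{assk}.

\begin{theorem}[Universality]\label{main}
Suppose that $k$ is not constant. Let $\xi$ be a smooth vector field on a closed manifold $\Sigma$, let $r\ge1$ be an integer, and let $\varepsilon>0$. Then there exist steady data, a smooth state $\bar X$, a constant $\varpi>0$, a $C^r$ embedding $\iota:\Sigma\to E_1$, and a vector field $\tilde\xi$ with $\|\tilde\xi-\xi\|_{C^r(\Sigma)}<\varepsilon$, with the following properties.
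\begin{enumerate}
\item[(i)] For every trajectory $z$ of $\tilde\xi$, the function $X(t)=\bar X+\iota(z(\varpi t))$ is a solution.
\item[(ii)] The manifold $\mathcal M=\bar X+\iota(\Sigma)$ has a neighborhood in $\bar X+E_*$ in which every initial state gives a unique weak solution. This solution is global, and for some fixed $C,\sigma>0$,
$$\dist_{E_*}(X(t),\mathcal M)\le Ce^{-\sigma t}\dist_{E_*}(X(0),\mathcal M).$$
\item[(iii)] On $\mathcal M$, the fluid content differs from a constant $\zeta_*$ by less than $\varepsilon$ in $L^\infty(\Ob)$.
\end{enumerate}
\end{theorem}

In (ML) and sealed (B), the states in $\bar X+E_*$ all have the same total volume of fluid. This restriction in (ii) is forced by the conservation law.

\begin{corollary}\label{examples}
If $k$ is not constant, each of the following occurs for suitable steady data:
\begin{enumerate}
\item[(a)] an exponentially attracting nonconstant periodic orbit;
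\item[(b)] an exponentially attracting invariant manifold on which the flow is a transitive Anosov flow, and hence has positive entropy and dense periodic orbits;
\item[(c)] any given finite number of exponentially stable steady states, which have the same total volume of fluid when that volume is conserved.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{dichotomy}
The permeability $k$ is constant if and only if, for all steady data, every global weak solution converges in $\cH$ to a steady state as $t\to\infty$.
\end{corollary}

\begin{remark}
The value $\zeta_*$ can be any point at which $k'\neq0$ and $(1/k)''\ne0$. By (iii), the dynamics on $\mathcal M$ involves $k$ only near $\zeta_*$. Thus the bounds in Assumption \ref{assk} do not exclude the exponential or Kozeny--Carman laws, which may be modified away from $\zeta_*$.
\end{remark}

The proof has the following steps.
\begin{enumerate}
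\item Construction of neutral modes (Section \ref{sec:linear}).
\begin{enumerate}
\item Show that any compactly supported drift potential $V$ arises from a steady state.
\item Show that the elastic response of the boundary has infinite rank and changes sign.
\item Concentrate $V$ near $N$ curves, so that the linearized problem has an $N$-dimensional kernel, an arbitrary small unfolding, and no other spectrum in $\re\lambda\ge0$.
\item Show that the quadratic interaction of these modes is nearly diagonal.
\end{enumerate}
\item Show that the systems $\dot y_j=y_j^2+(Ay)_j+f_j$ approximate every flow (Section \ref{sec:ode}).
\item Obtain these systems on a center manifold, and prove attraction and uniqueness (Sections \ref{sec:reduction} and \ref{sec:attraction}).
\end{enumerate}

\section{Main Result I: Steady States with Many Neutral Modes}\label{sec:linear}

\subsection{Reference States and the Perturbation Equation}
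From now on $k$ is not constant. Since $1/k$ is positive, it is not affine. Hence there is a point $\zeta_*$ with $k'(\zeta_*)\neq0$ and $(1/k)''(\zeta_*)\ne0$. Put $k_*=k(\zeta_*)$ and
$$\kappa(n)=\frac{k(\zeta_*+n/M)}{k_*}-1=\kappa_1n+\kappa_2n^2+O(n^3),\qquad\kappa_*=\frac{\kappa_2}{\kappa_1}-\kappa_1.$$
Then $\kappa_1\neq0$. Also $\kappa_*\ne0$, because $(1+\kappa)^{-1}=1-\kappa_1n-\kappa_1\kappa_*n^2+O(n^3)$.

\begin{lemma}\label{reference}
For every $V\in C_c^\infty(\Ob)$ there are steady data with a smooth steady state $\bar X$ in which $\zeta\equiv\zeta_*$ and $\nabla p_b=\nabla V/\kappa_1$.
\end{lemma}
\begin{proof}
Take $S=-k_*\Delta V/\kappa_1$. For (ML), put $p_*=M\zeta_*$ and
$$p_b=p_*+\frac V{\kappa_1},\quad p_p=p_f=p_*,\quad\bu=0,\quad w=\frac{p_*}\gamma,\quad\bfeta=\Big(w+\frac{\alpha_bp_*x_3}{\lambda_b+2\mu_b}\Big)\be_3+\bfeta^V .$$
Here $\bfeta^V$ solves $\alpha_b\nabla\cdot\bfeta^V=-c_bV/\kappa_1$, vanishes near $x_3=0$, and is constant near $x_3=1$. To obtain it, integrate the horizontal mean of the right side in $x_3$, and invert the horizontal Laplacian on the remainder. All boundary and coupling conditions hold, and we set $\mathbf F_b=-\nabla\cdot\bfsigma_b$.

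For (B), take $p_b=V/\kappa_1$ and $\bfeta=\nabla\Phi$, where $\Phi$ is smooth and $\alpha_b\Delta\Phi=\zeta_*-c_bp_b$. Set $\mathbf F_b=-\nabla\cdot\bfsigma_b$ and $\mathbf t=\bfsigma_b\mathbf n$.
\end{proof}

Add a term $k_*S_1$ with $\int S_1=0$ to the source, write the solution as $\bar X+X$ with $X\in\cV_0$, and use $Mk_*t$ as the time variable. Then \eqref{weak} becomes
\begin{equation}\label{perturb}
\frac d{dt}\fm(X,Y)+\fb(X,Y)+\int\mathbf R(X)\cdot\nabla p_Y=\int S_1p_Y\qquad\text{for all }Y\in\cV_0,
\end{equation}
where
$$\fb(X,Y)=\fa(X,Y)+\int n_X\nabla V\cdot\nabla p_Y,\qquad \mathbf R(X)=\kappa(n_X)\nabla p_X+\Big(\frac{\kappa(n_X)}{\kappa_1}-n_X\Big)\nabla V .$$
The quadratic part of $\mathbf R$ is
$$\mathbf Q(X)=\kappa_1n_X\nabla p_X+\frac{\kappa_2}{\kappa_1}n_X^2\nabla V.$$
Let $L:E_1\to E_0$ be the operator of the form $-\fb$. By Lemma \ref{strong}, $L+\mathcal A$ is compact from $E_1$ to $E_0$. So $L$ generates an analytic semigroup. In some half-plane $\re\lambda>-\sigma_0$, with $\sigma_0>0$, its spectrum consists of finitely many eigenvalues of finite multiplicity. We write $I_{ij}$ for the entries of the identity matrix.

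\begin{theorem}\label{modes}
For every $N\ge1$ there are constants $m,\Lambda>0$ such that, for all small $\delta>0$, the following exist:
\begin{itemize}
\item potentials $V_\theta\in C_c^\infty(\Ob)$, depending smoothly on $\theta\in\R^{N\times N}$, $|\theta|\le1$;
\item functions $s_j\in C_c^\infty(\Ob)$ of mean zero and functionals $\hat\ell_j\in\cV_0'$, $1\le j\le N$, independent of $\theta$;
\item states $X_j,Y_j\in\cV_0$ and an $N\times N$ matrix $\sT$, depending continuously on $\theta$.
\end{itemize}
They have the properties below for $V=V_\theta$, with $o(1)\to0$ as $\delta\to0$ uniformly in $\theta$.
\begin{enumerate}
\item[(i)] $\hat\ell_i(X_j)=\int s_ip_{Y_j}=I_{ij}$, \ $\fb(X,Y_j)=\sum_i\sT_{ji}\hat\ell_i(X)$ for all $X\in\cV_0$, \ and $\delta^{-1}\sT(\theta)=\theta+o(1)$.
\item[(ii)] If $\sT(\theta)=0$, then $0$ is a semisimple eigenvalue of $L$, the $X_i$ are a basis of $\ker L$, and $L$ has no other spectrum in $\re\lambda\ge0$. Moreover, $\fm(X_i,Y_j)=mI_{ij}+o(1)$.
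\item[(iii)] If $\sT(\theta)=0$, then for $c\in\R^N$,
$$\int\mathbf Q\Big(\sum_ic_iX_i\Big)\cdot\nabla p_{Y_j}=-\kappa_*\Lambda\delta^{-3}\big(c_j^2+o(1)|c|^2\big).$$
\end{enumerate}
\end{theorem}

The rest of this section proves Theorem \ref{modes}.

\subsection{The Elastic Response of the Boundary}
For $\varphi\in H^1(\Ob)$ with compact support, let $[\varphi]$ be the state with Biot pressure $\varphi$ and all other components zero. Let $\st\varphi$ be its $\fm$-orthogonal projection on $\cV_0$, obtained by subtracting a multiple of $\one$. By \eqref{elastic} and Lemma \ref{structure}, for $X\in\cV_0$,
\begin{equation}\label{bracket}
\fm(X,\st\varphi)=\int n_X\varphi,\qquad \fe(X,\st\varphi)=\fe(\st\varphi,X)=0,\qquad\nabla p_{\st\varphi}=\nabla\varphi,\qquad\|\st\varphi\|_\cH\le C\|\varphi\|_{L^2}.
\end{equation}
Define
$$\cW\varphi=n_{\st\varphi}-\varphi .$$
By \eqref{bracket} and Lemma \ref{structure}(c), $\cW$ extends to a bounded symmetric operator on $L^2(\Ob)$ whose range consists of harmonic functions. Let $\varphi_y$ be a smooth radial bump of integral one centered at $y$, and put $W(\cdot,y)=\cW\varphi_y$. By the mean value property, $W$ is the kernel of $\cW$. It is symmetric, and harmonic in each variable. Since $\st{\varphi_y}\in E_1$, Lemma \ref{strong} gives, for compact $K\subset\Ob$,
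\begin{equation}\label{Wbound}
\sup_{\Ob\times K}|W|\le C_K,\qquad\text{and so}\qquad\|\cW\varphi\|_{L^\infty(\Ob)}\le C_K\|\varphi\|_{L^1}\quad\text{if }\operatorname{supp}\varphi\subset K .
\end{equation}

\begin{lemma}\label{signchange}
The operator $\cW$ has infinite rank, and $W(\cdot,y_0)$ takes both signs for some $y_0\in\Ob$.
\end{lemma}
\begin{proof}
Formula \eqref{elastic} gives $\mathcal E(U_{[\varphi]},U_{[\varphi]})\ge2\alpha_b\int\varphi\nabla\cdot\bfpsi-\mathcal E((\bfpsi,0),(\bfpsi,0))$ for every admissible $(\bfpsi,0)$. Therefore
\begin{equation}\label{varW}
\int\varphi\cW\varphi\ge M\int\Big[2\alpha_b\varphi\nabla\cdot\bfpsi-2\mu_b|\bD(\bfpsi)|^2-\lambda_b(\nabla\cdot\bfpsi)^2-\frac{\alpha_b^2\varphi^2}{\lambda_b+2\mu_b}\Big]-C\Big(\int n_\one\varphi\Big)^2 .
\end{equation}
The last term comes from the projection and is absent in the drained case.

For $\varphi=(\lambda_b+2\mu_b)\nabla\cdot\bfpsi/\alpha_b$, the bracket equals $2\mu_b((\nabla\cdot\bfpsi)^2-|\bD(\bfpsi)|^2)$. On the half-space $x_3<0$, the field $(\sin x_1,0,\cos x_1)e^{x_3}$ satisfies $(\nabla\cdot\bfpsi)^2-|\bD(\bfpsi)|^2=2e^{2x_3}\cos^2x_1$. Cut it off at a large scale $R$. The integral of this expression over the half-space is then at least $cR^2-CR>0$. Approximating $\varphi$ in $L^2$, we obtain $\bfpsi\in C_c^\infty(\R^3)^3$ and $\varphi\in C_c^\infty(\{x_3<0\})$ for which the bracket has positive integral over the half-space.

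Choose a boundary point $x_*$, on $x_3=1$ for (ML), and coordinates in which the outer normal there is $\be_3$. Use $\varphi^d=\varphi((x-x_*)/d)$ and $d\,\bfpsi((x-x_*)/d)$ in \eqref{varW}. As $d\to0$, the functions $d^{-3/2}\varphi^d$ tend weakly to zero in $L^2$, so the last term is $o(d^3)$. Hence
\begin{equation}\label{d3}
\int\varphi^d\cW\varphi^d\ge cd^3\qquad\text{for small }d.
\end{equation}
In particular $\cW$ is not compact, so it has infinite rank.

Suppose that no $W(\cdot,y)$ takes both signs. Take a ball in $\Ob$ tangent to the boundary at $x_*$, with center $x_c$. The support of $\varphi^d$ lies in this ball, at distance at least $cd$ from its boundary. Harnack's inequality and \eqref{Wbound} give $|W(x,y)|\le Cd^{-2}|W(x_c,y)|\le Cd^{-2}$ for $x\in\operatorname{supp}\varphi^d$ and all $y$. Then $\int\varphi^d\cW\varphi^d\le Cd^4$, which contradicts \eqref{d3}.
\end{proof}

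\begin{lemma}\label{curves}
For every $N$ there are disjoint smooth embedded closed curves $\Gamma_1,\dots,\Gamma_N\subset\Ob$ of equal length, a number $m>0$, and smooth positive probability densities $\nu_j=\nu_{j,\theta}$ on $\Gamma_j$, affine in $\theta$, such that
\begin{equation}\label{moments}
m\int_{\Gamma_j}\nu_{j,\theta}\,\cW\mu_i\,dl=I_{ji}-\theta_{ji}\qquad\text{for }|\theta|\le1 .
\end{equation}
Here $\mu_i$ is normalized arc length on $\Gamma_i$, and $\cW\mu_i=\int W(\cdot,y)\,d\mu_i(y)$.
\end{lemma}
\begin{proof}
Choose $x_\pm$ with $\pm W(x_\pm,y_0)>0$. Choose $x^1,\dots,x^N$ so that the functions $W(\cdot,x^i)$ are linearly independent modulo the two functions $W(\cdot,x_\pm)$. Let $\mu_i^0$ be a convex combination of the point masses at $x^i$ and $x_\pm$, with positive weight at $x^i$, such that $\cW\mu_i^0(y_0)=0$.

A nontrivial combination of the $\cW\mu_i^0$ is a nonzero harmonic function that vanishes at $y_0$. It therefore takes both signs. Hence the origin lies in the interior of the convex hull of the values of $(\cW\mu_i^0)_{i\le N}$. Finitely many points $y_1,\dots,y_P$ suffice for this.

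Now choose each $\Gamma_j$ to pass near all the $y_p$, and to spend almost all of its length coiling near the atoms of $\mu_j^0$, in the right proportions. All curves can be kept in one fixed compact set. In three dimensions they can be taken embedded, disjoint and of the same large length. Then $\mu_i$ is as close to $\mu_i^0$ as we wish in the weak topology. So, with $\mathbf f=(\cW\mu_i)_{i\le N}$, the origin is interior to the convex hull of $\mathbf f(\Gamma_j)$ for every $j$.

The averages of $\mathbf f$ against smooth positive probability densities on $\Gamma_j$ form a dense convex subset of that hull. Thus one such density $\nu_j^0$ has $\int_{\Gamma_j}\nu^0_j\mathbf f\,dl=0$. The hull has interior points, so $1,f_1,\dots,f_N$ are linearly independent on $\Gamma_j$. Hence there are smooth $\nu_j^l$ of mean zero with $\int_{\Gamma_j}\nu_j^lf_i\,dl=I_{li}$. Take $\nu_{j,\theta}=\nu_j^0+m^{-1}\sum_l(I_{jl}-\theta_{jl})\nu_j^l$ with $m$ large.
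\end{proof}

\subsection{Construction of the Potential}
Let $B\Subset\Ob$ be a union of fixed, disjoint, small tubular neighborhoods of the curves. Near $\Gamma_j$ we use normal coordinates $(\varrho,\vartheta,l)$, where $\varrho=\varrho_j$ is the distance to $\Gamma_j$ and $l$ is arc length. The volume element is $\mathcal J\varrho\,d\varrho\,d\vartheta\,dl$, with $\mathcal J=1+O(\varrho)$. Fix $\phi_0\in C_c^\infty(B)$ equal to $1$ near the curves, and $\phi_1\in C_c^\infty(\Ob\setminus\overline B)$ with $\int\phi_1=1$.

Equation \eqref{perturb} does not see additive constants in $p_X$ and $p_Y$. For the rest of this section we therefore \emph{normalize} the pressure by subtracting $\int\phi_1p_X$. We put $g_X=n_X-p_X$, which is harmonic. For $\varphi$ supported in $B$,
$$p_{\st\varphi}=\varphi,\qquad g_{\st\varphi}=\cW\varphi .$$

Fix a smooth nonincreasing function $a$ with $a=1$ on $[0,1]$ and $a=0$ on $[2,\infty)$. Fix a smooth $b\ge0$ supported in $[2,3]$ with $\int b(t)\,dt/t=2\pi$. Put
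$$\tau=\delta^2,\qquad\delta_1=\delta|\log\delta|^{1/2},\qquad R_j=m\Big/\int a(\varrho_j/\tau)\,dx\asymp\tau^{-2}.$$
We call $\cC_j=\{\varrho_j<2\tau\}$ the \emph{core} and $\{2\tau\le\varrho_j\le3\tau\}$ the \emph{coating} of the $j$-th tube. The union $\cT$ of the tubes has volume $O(\tau^2)$. Define $V_\theta=-\log\omega$, where $\omega$ is the smooth function
$$\omega=\begin{cases}1+R_ja(\varrho_j/\tau)&\text{in }\cC_j,\\[1mm]
\dfrac{\delta\nu_j(l)}{\delta\nu_j(l)+b(\varrho_j/\tau)}&\text{in the $j$-th coating},\\[3mm]
1&\text{outside }\cT .\end{cases}$$
Thus $\int_{\cC_j}\omega=m+O(\tau^2)$, and $c\delta\le\omega\le1$ in the coatings. Set
$$\chi_j=\frac1{2\pi}\int_{\varrho_j/\tau}^\infty b(t)\frac{dt}t,\qquad\chi=\sum_j\chi_j,\qquad\ell_j(q)=\frac1m\int_{\cC_j}(\omega-1)q .$$
Then $\chi_j=1$ on $\cC_j$, $\chi_j=0$ outside the $j$-th tube, and $\ell_i(\chi_j)=I_{ij}$. Finally, define
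$$\fa_\omega(X,Y)=k_*^{-1}\fe(X,Y)+\int\omega\nabla p_X\cdot\nabla p_Y,\qquad|Y|_\omega^2=\re\fa_\omega(Y,Y),$$
$$\cY=\{Y\in\cV_0:\ \ell_j(p_Y)=0\text{ for all }j\}.$$
Forms are extended sesquilinearly to complex states. In this section, constants are independent of $\delta$ and $\theta$, and we write $q=p_Y$.

\begin{lemma}\label{weighted}
For $X,Y\in\cV_0$ and $f\in C^1(\overline B)$, the following hold.
\begin{enumerate}
\item[(a)] $\|q\|_{L^2}+\|Y\|_\cH\le C|Y|_\omega$ and $|\fa_\omega(X,Y)|\le C|X|_\omega|Y|_\omega$.
\item[(b)] $\int_{\cC_j}\omega|q-\ell_j(q)|^2\le C\int_{\cC_j}\omega|\nabla q|^2$.
\item[(c)] $\int\omega f|\nabla\chi_j|^2=\delta\int_{\Gamma_j}\nu_jf\,dl+O(\delta^2)\|f\|_{C^1}$.
\item[(d)] If $Y\in\cY$, then $\big|\int\omega f\nabla\chi_j\cdot\nabla q\big|\le C\delta_1\|f\|_{C^1}|Y|_\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\|\nabla q\|_{L^{6/5}(\cT)}\le C|\cT|^{1/3}\delta^{-1/2}|Y|_\omega\le C|Y|_\omega$. The Sobolev--Poincar\'e inequality then bounds $\|q\|_{L^2}$. The state $Y'=Y-\st{\phi_0q}$ has pressure $(1-\phi_0)q$, and $\fe$ does not distinguish $Y'$ from $Y$. Lemma \ref{structure}(a) gives $\|Y'\|_\cV\le C|Y|_\omega$. Both claims now follow from \eqref{bracket}.

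(b) Let $\bar q$ be the mean of $q$ on $\{\varrho<\tau\}$. The inequality $\int_{\varrho<t}|q-\bar q|^2\le C\int_{\varrho<t}|\nabla q|^2$ holds uniformly for $t\in[\tau,2\tau]$, since these sets are uniformly bi-Lipschitz to products of a circle and a disc. On $\cC_j$, the weight $\omega$ is a positive superposition of their indicator functions. This gives (b) with $\bar q$ in place of $\ell_j(q)$, and Cauchy--Schwarz bounds $\ell_j(q)-\bar q$ in the same way.

(c) In the coating,
\begin{equation}\label{flux}
\nabla\chi_j=-\frac{b(\varrho/\tau)}{2\pi\varrho}\nabla\varrho,\qquad\omega\nabla\chi_j=-\frac{\delta\nu_j}{2\pi\varrho}(1-\omega)\nabla\varrho .
\end{equation}
Also $(1-\omega)b=b+O(\delta)$. Multiply the two identities and integrate.

(d) By \eqref{flux}, the integral equals
$$-\frac\delta{2\pi}\iint\int_{2\tau}^{3\tau}\nu_jf(1-\omega)\mathcal J\,\partial_\varrho q\,d\varrho\,d\vartheta\,dl .$$
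Replace $f(1-\omega)\mathcal J$ by the value of $f$ on $\Gamma_j$. The error is at most $C\|f\|_{C^1}$ times
$$\frac\delta\tau\int_{\rm coating}(\omega+\tau)|\nabla q|\le C\delta(1+\tau^2/\delta)^{1/2}|Y|_\omega\le C\delta|Y|_\omega .$$
What remains is bounded by $C\delta\|f\|_{C^1}$ times the $L^2(d\vartheta\,dl)$ norms of $q$ at $\varrho=3\tau$ and $\varrho=2\tau$. Integrating $\partial_\varrho q$ outward to a fixed distance and using (a) bounds the first norm by $C|\log\tau|^{1/2}|Y|_\omega$. Integrating inward bounds the second by
$$C\tau^{-1}\|q\|_{L^2(\varrho<\tau)}+C\|\nabla q\|_{L^2(\cC_j)}.$$
This is at most $C|Y|_\omega$ by (b), since $\ell_j(q)=0$ and $\omega\asymp\tau^{-2}$ for $\varrho<\tau$.
\end{proof}

\subsection{A Change of Unknown}
The drift $\nabla V$ is large, so $\fb$ is not a small perturbation of $\fa$. It does become a small perturbation of $\fa_\omega$ in a suitable unknown. For $X\in\cV_0$, write $n=n_X$, $g=g_X$, and set
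$$v=\frac n\omega,\qquad\psi=n-v-\chi g,\qquad\hat X=X-\st\psi,\qquad\hat p=p_{\hat X}.$$
The function $\psi$ is supported in $\cT$, and
\begin{equation}\label{change}
v=\hat p+(1-\chi)g,\qquad g=g_{\hat X}+\cW\psi,\qquad\psi=(\omega-1)\hat p+\big[(\omega-1)(1-\chi)-\chi\big]g .
\end{equation}
The last bracket is bounded by $1$ and supported in $\cT$. Given $\hat X$, the last two equations therefore determine $g$ by contraction in $C(\overline B)$, in view of \eqref{Wbound}. Thus $X\mapsto\hat X$ is an isomorphism of $\cV_0$ for small $\delta$.

In the cores $v=\hat p$. We put
$$\hat\ell_j(X)=\ell_j(v)=\ell_j(\hat p),\qquad\|X\|_\sharp=\|\hat X\|_\cH+\|\psi\|_{L^1}.$$
By \eqref{Wbound} and interior estimates for harmonic functions,
\begin{equation}\label{gbound}
\|g\|_{L^2(\Ob)}+\|g\|_{C^1(\overline B)}+\|g_{\hat X}\|_{C^1(\overline B)}\le C\|X\|_\sharp .
\end{equation}
By \eqref{change} and Lemma \ref{weighted}(a),(b),
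\begin{equation}\label{psi}
\Big\|\psi-\sum_j\hat\ell_j(X)(\omega-1)1_{\cC_j}\Big\|_{L^1}\le C|\hat X|_\omega+C\tau^2\|X\|_\sharp,\qquad\text{so}\qquad\|X\|_\sharp\le C\big(|\hat\ell(X)|+|\hat X|_\omega\big).
\end{equation}
Since $\nabla p_X+n\nabla V=\omega\nabla v-\nabla g$, we have the identity
$$\fb(X,Y)=\fa_\omega(\hat X,Y)-\int\omega g\nabla\chi\cdot\nabla q+\int\big[\omega(1-\chi)-1\big]\nabla g\cdot\nabla q .$$
The bracket here is also bounded by $1$ and supported in $\cT$, and $\int_\cT|\nabla q|\le C\tau\delta^{-1/2}|Y|_\omega$. Hence
\begin{equation}\label{bform}
\fb(X,Y)=\fa_\omega(\hat X,Y)-\int\omega g\nabla\chi\cdot\nabla q+O(\delta^{3/2})\|X\|_\sharp|Y|_\omega .
\end{equation}

\subsection{The Slow Modes}
\begin{proof}[Proof of Theorem \ref{modes}(i)]
If $\hat X,Y\in\cY$, then \eqref{gbound}--\eqref{bform} and Lemma \ref{weighted}(d) give
$$|\fb(X,Y)-\fa_\omega(\hat X,Y)|\le C\delta_1|\hat X|_\omega|Y|_\omega.$$
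So $(\hat X,Y)\mapsto\fb(X,Y)$ is uniformly coercive on $\cY$ in the norm $|\cdot|_\omega$. By the Lax--Milgram lemma there are unique $Z_i,Z_j^*\in\cY$ such that the states defined by
$$\hat X_i=\st{\chi_i}+Z_i,\qquad Y_j=\st{\chi_j}+Z_j^*$$
satisfy $\fb(X_i,Y)=0$ for all $Y\in\cY$, and $\fb(X,Y_j)=0$ whenever $\hat X\in\cY$. They depend continuously on $\theta$.

We estimate the right sides of these two problems. If $\hat X=\st{\chi_i}$, then $\|X\|_\sharp\le C$. So \eqref{bform} and Lemma \ref{weighted}(d) give $|\fb(X,Y)|\le C\delta_1|Y|_\omega$ for $Y\in\cY$. If $\hat X\in\cY$, then \eqref{bform} and Lemma \ref{weighted}(c),(d) give $|\fb(X,\st{\chi_j})|\le C\delta_1|\hat X|_\omega$. Therefore
\begin{equation}\label{Zbound}
|Z_i|_\omega+|Z_j^*|_\omega\le C\delta_1,\qquad|\hat X_i|_\omega+|Y_j|_\omega\le C\delta^{1/2},\qquad\|X_i\|_\sharp\le C .
\end{equation}
Put $\sT_{ji}=\fb(X_i,Y_j)$. Subtracting $\sum_i\hat\ell_i(X)X_i$ from $X$, or $\sum_j\ell_j(q)Y_j$ from $Y$, we find
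\begin{equation}\label{Tident}
\fb(X,Y_j)=\sum_i\sT_{ji}\hat\ell_i(X),\qquad\fb(X_i,Y)=\sum_j\sT_{ji}\ell_j(q).
\end{equation}
Take $s_j=m^{-1}(\omega-1)1_{\cC_j}-\phi_1$, so that $\int s_jp_Y=\ell_j(q)$.

It remains to compute $\sT$. By \eqref{change}, \eqref{psi} and \eqref{Zbound}, $g_{X_i}\to m\cW\mu_i$ uniformly on $\overline B$. Since $\sT_{ji}=\fb(X_i,\st{\chi_j})$, formula \eqref{bform} and Lemma \ref{weighted}(c),(d) give
$$\sT_{ji}=\delta I_{ji}-\delta\int_{\Gamma_j}\nu_jg_{X_i}\,dl+O(\delta_1^2)=\delta\big(\theta_{ji}+o(1)\big).$$
The last step is \eqref{moments}.
\end{proof}

\subsection{Stability of the Remaining Modes}
Assume from now on that $\sT(\theta)=0$. By \eqref{Tident}, $\fb(X_i,\cdot)=0$ and $\fb(\cdot,Y_j)=0$.

\begin{lemma}\label{eigen}
Suppose that $\re\lambda\ge0$, $X\in\cV_0$, and $\lambda\fm(X,Y)+\fb(X,Y)=0$ for all $Y\in\cV_0$. Then $v$ is smooth in $\Ob$, and
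$$\sup_B|v|\le C\|X\|_\sharp,\qquad\int_{\cC_j}\omega|\nabla v|^2\le C\delta\|X\|_\sharp^2,\qquad|\fm(X,Y_j)-m\hat\ell_j(X)|\le C\delta_1\|X\|_\sharp ,$$
with $C$ independent of $\lambda$.
\end{lemma}
\begin{proof}
Test with $\st\varphi$ for $\varphi\in C_c^\infty(\Ob)$. Since $g$ is harmonic, we get
\begin{equation}\label{local}
\lambda\omega v=\nabla\cdot(\omega\nabla v)\quad\text{in }\Ob .
\end{equation}
So $v$ is smooth and $\nabla\cdot(\omega\nabla|v|^2)\ge0$. Near $\partial B$ we have $\omega=1$ and $v=\hat p+g$. The mean value inequality gives $\sup_{\partial B}|v|\le C\|X\|_\sharp$, and the maximum principle extends this bound to $B$.

Next test \eqref{local} with $\chi_j^2v$ and take real parts. This gives $\int\omega\chi_j^2|\nabla v|^2\le4\int\omega|\nabla\chi_j|^2|v|^2\le C\delta\|X\|_\sharp^2$.

Finally, by \eqref{bracket},
$$\fm(X,Y_j)=\int\omega v\chi_j+\fm(\hat X,Z_j^*)+\int\psi\,(p_{Z_j^*}+g_{Z_j^*}).$$
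The first term is $m\hat\ell_j(X)+O(\tau^2)\|X\|_\sharp$. We have $|\psi|\le C(\omega+1)1_\cT\|X\|_\sharp$. So Lemma \ref{weighted}(a),(b) bounds the other two terms by $C\|X\|_\sharp|Z_j^*|_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modes}(ii)]
Lemma \ref{eigen} with $\lambda=0$ gives $\fm(X_i,Y_j)=mI_{ij}+O(\delta_1)$. It also shows that $n_{X_i}\nabla V$ is smooth. Hence $\mathcal AX_i\in E_0$, and $X_i\in E_1$.

If $X\in\ker L$, then $X-\sum_i\hat\ell_i(X)X_i$ vanishes by the coercivity on $\cY$. So the $X_i$ are a basis of $\ker L$. If $LX=\sum_ic_iX_i$, pairing with $Y_j$ gives $\sum_ic_i\fm(X_i,Y_j)=0$, so $c=0$. Thus the eigenvalue $0$ is semisimple.

Now let $X$ be an eigenvector with $\lambda\ne0$ and $\re\lambda\ge0$. Testing with $Y_j$ gives $\fm(X,Y_j)=0$. By Lemma \ref{eigen} and Lemma \ref{weighted}(b),
$$|\hat\ell(X)|\le C\delta_1\|X\|_\sharp,\qquad\|\psi\|_{L^1}\le\sum_j\int_{\cC_j}\omega|v|+C\tau^2\|X\|_\sharp\le C\delta^{1/2}\|X\|_\sharp .$$
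For small $\delta$, it follows that $\|X\|_\sharp\le C\|\hat X\|_\cH\le C|\hat X|_\omega$. Test the eigenvalue equation with $\hat X$. By \eqref{bform} and Lemma \ref{weighted}(c),
$$\lambda\|\hat X\|_\cH^2+\fa_\omega(\hat X,\hat X)=-\lambda\int\psi\,\overline{n_{\hat X}}+O(\delta^{1/2})|\hat X|_\omega^2 .$$
On $\cT$, the function $n_{\hat X}=v-(1-\chi)g+g_{\hat X}$ is bounded by $C\|X\|_\sharp$. So the right side is at most $C\delta^{1/2}\mathcal D$ in modulus, where
$$\mathcal D=|\lambda|\,\|\hat X\|_\cH^2+|\hat X|_\omega^2.$$
Taking real parts gives $|\hat X|_\omega^2\le C\delta^{1/2}\mathcal D$. Taking moduli and using Lemma \ref{weighted}(a) then gives $|\lambda|\|\hat X\|_\cH^2\le C\delta^{1/2}\mathcal D$. For small $\delta$, independently of $\lambda$, we conclude that $\mathcal D=0$. Hence $X=0$, a contradiction.
\end{proof}

\subsection{The Quadratic Interaction}
\begin{proof}[Proof of Theorem \ref{modes}(iii)]
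Let $X=\sum_ic_iX_i$ with $|c|\le1$, and write $p=p_X$ and $q_j=p_{Y_j}$. By Lemma \ref{eigen}, $|v|\le C$ in $B$. By \eqref{Zbound} and Lemma \ref{weighted}(b),
\begin{equation}\label{coreest}
\int_{\cC_i}\omega\big(|v-c_i|^2+|\nabla v|^2+|\nabla q_j|^2\big)\le C\delta_1^2,\qquad\int_B\omega|\nabla v|^2+\int\omega|\nabla q_j|^2\le C .
\end{equation}

\emph{Step 1. The region away from the tubes.} Let $X'=X-\st{\phi_0p}$. The identity $\fb(X,Y-\st{\phi_0q})=0$ gives
$$\fa(X',Y)=\int(2\nabla p\cdot\nabla\phi_0+p\Delta\phi_0)\,q .$$
Outside $\cT$, the function $p=\hat p$ is harmonic by \eqref{local}, and it is bounded in $L^2$. So the right side is bounded in $E_0$, and $X'$ is bounded in $E_1$. Also $\|\phi_0p\|_{L^1}\le C\|X\|_\sharp$. Outside $B$ we have $n=n_{X'}+\cW(\phi_0p)$, which is bounded by Lemma \ref{strong} and \eqref{Wbound}. Thus $|n|\le C$ outside the cores, and
$$\int(1-\phi_0)\mathbf Q(X)\cdot\nabla q_j=\kappa_1\int(1-\phi_0)n\nabla\hat p\cdot\nabla q_j=O(1).$$

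\emph{Step 2. The leading term.} We use $n\nabla V=\omega\nabla v-\nabla n$, $\nabla p=\nabla n-\nabla g$, and $\omega\nabla(nv)=n\nabla n+n\omega\nabla v$. These give
$$\mathbf Q(X)=-\kappa_*\omega\nabla(nv)+\Big(\kappa_*+\frac{\kappa_2}{\kappa_1}\Big)n\omega\nabla v-\kappa_1n\nabla g .$$
Multiply by $\phi_0\nabla q_j$ and integrate. By \eqref{coreest}, the second term contributes $O(\tau^{-2}\delta_1^2)$ in the cores and $O(1)$ elsewhere. The third is bounded by $C\int_B\omega|\nabla q_j|=O(1)$. Moving $\phi_0$ under the gradient in the first term costs $O(1)$. Hence
\begin{equation}\label{lead}
\int\mathbf Q(X)\cdot\nabla q_j=-\kappa_*\int\omega\nabla(\phi_0nv)\cdot\nabla q_j+O(\tau^{-2}\delta_1^2).
\end{equation}

\emph{Step 3. The adjoint equation.} Let $g^*=\cW(\nabla V\cdot\nabla q_j)$, which is harmonic. By the symmetry of $\cW$, the equation $\fb(\st\varphi,Y_j)=0$ reads
\begin{equation}\label{adjoint}
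\int\omega\nabla(\varphi/\omega)\cdot\nabla q_j=-\int\varphi g^*\qquad\text{for }\varphi\in C_c^\infty(\Ob).
\end{equation}
We use it with three choices of $\varphi$.

First take a fixed radial bump centered at a point of $\partial B$. Outside $\cT$ we have $\nabla q_j=\nabla p_{Z_j^*}$, so $|g^*|\le C\delta_1$ on $\partial B$. Hence $|g^*|\le C\delta_1$ in $B$, and $|\nabla g^*|\le C\delta_1$ on $\cT$.

Next take $\varphi=\omega\chi_i$. By Lemma \ref{weighted}(c),(d), the left side of \eqref{adjoint} is $\delta I_{ij}+O(\delta_1^2)$. In $\cC_i$ the weight depends only on $\varrho$, so $\int\omega\chi_ig^*=m\int g^*d\mu_i+O(\tau\delta_1)$. Therefore
$$\int g^*\,d\mu_i=-\frac\delta mI_{ij}+O(\delta_1^2).$$

Finally take $\varphi=\phi_0n^2$. By \eqref{coreest}, we may replace $n^2$ by $c_i^2\omega^2$ in $\cC_i$, with error $O(\tau^{-2}\delta_1^2)$. The region outside the cores contributes $O(\delta_1)$. Thus
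$$\int\omega\nabla(\phi_0nv)\cdot\nabla q_j=-\sum_ic_i^2\int_{\cC_i}\omega^2\int g^*d\mu_i+O(\tau^{-2}\delta_1^2)=\frac\delta m\,c_j^2\int_{\cC_j}\omega^2+O(\tau^{-2}\delta_1^2).$$
The curves have equal length, so $\int_{\cC_j}\omega^2=m\Lambda\tau^{-2}(1+o(1))$ with the same $\Lambda>0$ for all $j$. Since $\delta\tau^{-2}=\delta^{-3}$ and $\delta_1^2=o(\delta)$, the claim follows from \eqref{lead} and homogeneity in $c$.
\end{proof}

\section{Main Result II: Universality of the Nonlinear Problem}

\subsection{A Universal Family of Quadratic Systems}\label{sec:ode}
Call a closed invariant manifold of a vector field \emph{$j$-normally attracting} if it is $j$-normally hyperbolic with no unstable directions. Such a manifold attracts a neighborhood exponentially. We use two classical results.
\begin{itemize}
\item A $j$-normally attracting manifold persists under $C^j$-small perturbations of the field, as a $C^j$-close manifold with the same property \cite{fen1,HPS}.
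\item Consider a smooth system $\dot x=F(x,u,\varsigma)$, $\varsigma\dot u=H(x,u,\varsigma)$. Suppose that $H(x,u_0(x),0)=0$ on a neighborhood of a closed ball, and that the eigenvalues of $\partial_uH$ have negative real parts there. Then for each $j$ and small $\varsigma>0$ there is a locally invariant graph $u=u_\varsigma(x)$ over the ball, with $u_\varsigma\to u_0$ in $C^j$. Its normal directions contract at a rate at least $c/\varsigma$ \cite{fen2}.
\end{itemize}

\begin{lemma}\label{riccati}
Given $\Sigma,\xi,r,\varepsilon$, there are $N$, $A\in\R^{N\times N}$, $f\in\R^N$, a closed ball $\mathbb B\subset\R^N$ and $\varepsilon_1>0$ with the following property. Let
$$G_0(y)_j=y_j^2+(Ay)_j+f_j .$$
Every field $G$ with $\|G-G_0\|_{C^{r+1}(\mathbb B)}<\varepsilon_1$ has an exponentially attracting invariant manifold $\iota_0(\Sigma)\subset\operatorname{int}\mathbb B$, where $\iota_0$ is a $C^{r+1}$ embedding and $\|\iota_0^*G-\xi\|_{C^r}<\varepsilon$.
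\end{lemma}
\begin{proof}
Embed $\Sigma$ in a Euclidean space, with nearest-point projection $\pi$. For large $K$, it is $(r+1)$-normally attracting for the field $\xi(\pi(x))-K(x-\pi(x))$. Approximate this field in $C^{r+1}$ near $\Sigma$ by a polynomial field $\mathcal P$. By persistence, $\mathcal P$ has an $(r+1)$-normally attracting copy of $\Sigma$, carrying a field as close to $\xi$ in $C^r$ as we wish.

Since $4ab=(a+b)^2-(a-b)^2$, a polynomial can be evaluated by affine operations and squaring. So there are affine maps $l_i$ with
$$\mathcal P(x)=l_0(x,z),\qquad z_i=l_i(x,z_1,\dots,z_{i-1})^2 .$$
With squares of vectors taken componentwise, consider
$$\dot x=l_0(x,z)+\varsigma x^2,\qquad\varsigma\dot u_i=l_i(x,z)-u_i+2\varsigma^2z_iu_i,\qquad\varsigma\dot z_i=u_i^2-z_i+\varsigma^2z_i^2 .$$
At $\varsigma=0$ the fast equations are triangular in $(u_1,z_1,u_2,z_2,\dots)$, with all eigenvalues equal to $-1$. The reduced equation is $\dot x=\mathcal P(x)$. For small $\varsigma$, the two results above give a copy of $\Sigma$ inside the invariant graph, carrying a field within $\varepsilon/2$ of $\xi$. It is $(r+1)$-normally attracting in the whole space, because the additional normal directions contract at a rate at least $c/\varsigma$.

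In the linear coordinates $y=(\varsigma x,\ \varsigma z+u,\ \varsigma z-u)$, the system has the form $\dot y=G_0(y)$. Indeed, $\frac d{dt}(\varsigma x)=(\varsigma x)^2+\text{affine}$, and $\frac d{dt}(\varsigma z_i\pm u_i)=(\varsigma z_i\pm u_i)^2+\text{affine}$. One more use of persistence completes the proof.
\end{proof}

\subsection{Reduction to a Center Manifold}\label{sec:reduction}
We use the following special case of Mielke's theorem \cite{mielke}; see also \cite[Chapter 2]{HI}.

\begin{theorem}[Center manifold \cite{mielke}]\label{cm}
Let $L$ generate an analytic semigroup on a Hilbert space $E_0$, with domain $E_1$. Suppose that $0$ is a semisimple eigenvalue of finite multiplicity, with spectral projection $P$, and that the rest of the spectrum lies in $\re\lambda<-2\sigma<0$. Let $\cN(X,\pi)\in E_0$ be smooth near $(0,\pi_0)\in E_1\times\R^l$, with $\cN(0,\pi_0)=0$ and $D_X\cN(0,\pi_0)=0$.

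Then for every $j$ there is a $C^j$ map $\Psi(c,\pi)\in E_1$, defined near $(0,\pi_0)\in\ker L\times\R^l$, such that $P\Psi(c,\pi)=c$, $\Psi(0,\pi_0)=0$, and $D_c\Psi(0,\pi_0)$ is the inclusion. It maps solutions of $\dot c=P\cN(\Psi(c,\pi),\pi)$ to solutions of $\dot X=LX+\cN(X,\pi)$. Its image contains every solution that remains small in $E_1$ for all $t\in\R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(i) and (iii)]
Take $N,A,f,\mathbb B,\varepsilon_1$ from Lemma \ref{riccati}, and apply Theorem \ref{modes}. Fix $\delta$ so small that $|\delta^{-1}\sT(\theta)-\theta|\le1/2$. One more smallness condition on $\delta$, depending only on the objects already chosen, is imposed below.

For small $\varsigma>0$, the map $\theta\mapsto\theta-\delta^{-1}(\sT(\theta)+\varsigma mA)$ sends the closed unit ball into itself. Brouwer's theorem gives $\theta_\varsigma$ with
$$\sT(\theta_\varsigma)=-\varsigma mA .$$
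We restrict $\varsigma$ to a sequence tending to $0$ along which $\theta_\varsigma\to\theta_0$. Then $\sT(\theta_0)=0$ and $|\theta_0|\le1/2$.

Let $L$ and the $X_i$ correspond to $\theta_0$, and use the basis $X_i$ to identify $\ker L$ with $\R^N$. With $V=V_\theta$ and $S_1=\sum_j\mathsf s_js_j$, equation \eqref{perturb} takes the form
\begin{equation}\label{abstract}
\dot X=LX+\cN(X,\theta,\mathsf s).
\end{equation}
By Lemma \ref{strong} and Theorem \ref{modes}(ii), Theorem \ref{cm} applies at $\pi_0=(\theta_0,0)$. It gives a map $\Psi$ of class $C^{r+3}$. Since $X=0$ is a solution when $\mathsf s=0$, we have $\Psi(0,\theta,0)=0$. Put
$$e=\frac{m\delta^3}{\kappa_*\Lambda},\qquad\mathsf s_\varsigma=\varsigma^2emf,\qquad\Psi_\varsigma(y)=\frac1{\varsigma e}\Psi(\varsigma ey,\theta_\varsigma,\mathsf s_\varsigma).$$
As $\varsigma\to0$, we have $\Psi_\varsigma(y)\to\sum_iy_iX_i$ in $C^{r+2}(\mathbb B;E_1)$.

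Write the reduced equation for $c=\varsigma ey$ as $\dot y=\varsigma G_\varsigma(y)$. Insert $X=\varsigma e\Psi_\varsigma(y)$ in \eqref{perturb}, test with $Y_j=Y_j(\theta_\varsigma)$, and divide by $\varsigma^2e$. By Theorem \ref{modes}(i),
$$\fm\big(D\Psi_\varsigma(y)G_\varsigma(y),Y_j\big)=m\big(A\hat\ell(\Psi_\varsigma(y))\big)_j-\frac1{\varsigma^2e}\int\mathbf R\big(\varsigma e\Psi_\varsigma(y)\big)\cdot\nabla p_{Y_j}+mf_j .$$
The matrix $\fm(X_i,Y_j(\theta_0))$ is invertible. So $G_\varsigma$ converges in $C^{r+1}(\mathbb B)$ to the field $G_\infty$ defined by
$$\sum_i\fm(X_i,Y_j(\theta_0))\,G_\infty(y)_i=m(Ay)_j-e\int\mathbf Q\Big(\sum_iy_iX_i\Big)\cdot\nabla p_{Y_j(\theta_0)}+mf_j .$$
By Theorem \ref{modes}(ii),(iii), the coefficients of the quadratic polynomial $G_\infty$ tend to those of $G_0$ as $\delta\to0$, uniformly in $\theta_0$. Our last condition on $\delta$ is that $\|G_\infty-G_0\|_{C^{r+1}(\mathbb B)}<\varepsilon_1/2$. For small $\varsigma$, Lemma \ref{riccati} then applies to $G_\varsigma$.

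Take the data and the state $\bar X$ of Lemma \ref{reference} for $V_{\theta_\varsigma}$, with $k_*S_1$ added to the source. Set
$$\iota=\varsigma e\,\Psi_\varsigma\circ\iota_0,\qquad\tilde\xi=\iota_0^*G_\varsigma,\qquad\varpi=\varsigma Mk_* .$$
This proves (i). Part (iii) holds for small $\varsigma$, because $\iota=O(\varsigma)$ in $E_1$ and $X\mapsto n_X$ maps $E_1$ into $L^\infty$.
\end{proof}

\subsection{Attraction and Uniqueness}\label{sec:attraction}
\begin{proof}[Proof of Theorem \ref{main}(ii)]
We keep $\delta$ fixed and suppress the parameters $(\theta_\varsigma,\mathsf s_\varsigma)$. Constants may now depend on $\delta$. By Lemma \ref{strong}, for $X,X'\in E_1$ that are small in $E_*$,
\begin{equation}\label{lip}
\|\cN(X)-\cN(X')\|_{E_0}\le C\big(\|X\|_{E_*}+\|X'\|_{E_*}+|\theta_\varsigma-\theta_0|\big)\|X-X'\|_{E_1}+C\|X'\|_{E_1}\|X-X'\|_{E_*},
\end{equation}
with $C$ independent of $\varsigma$. Generators of analytic semigroups on Hilbert spaces have maximal $L^8$ regularity \cite{desimon,PS}. So, for small $\varsigma$, the contraction principle solves \eqref{abstract} in $W^{1,8}(0,1;E_0)\cap L^8(0,1;E_1)$ for all initial values in a fixed small ball of $E_*$. The solution continues as long as it stays in that ball.

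\emph{Attraction.} Put $c=PX$, $Z=X-\Psi(c)$, $G(c)=P\cN(\Psi(c))$, and $\mathcal R=\cN(X)-\cN(\Psi(c))$. Invariance of the center manifold means that $D\Psi(c)G(c)=L\Psi(c)+\cN(\Psi(c))$. Hence
$$\dot c=G(c)+P\mathcal R,\qquad\dot Z=LZ+(I-D\Psi(c)P)\mathcal R,\qquad PZ=0 .$$
Consider an interval $(0,T)$ on which $c\in\varsigma e\mathbb B$ and $\|X\|_{E_*}\le\varepsilon_2$. By \eqref{lip},
$$\|\mathcal R\|_{E_0}\le C\big(\varepsilon_2+\varsigma+|\theta_\varsigma-\theta_0|\big)\|Z\|_{E_1}.$$
On $\ker P$, the operator $L+\sigma$ is exponentially stable, so it has maximal regularity uniformly in $T$. Choose $\varepsilon_2$ small, and then fix $\varsigma$ so small that $\mathcal R$ can be absorbed and $\|\iota\|_{E_*}<\varepsilon_2/2$ on $\Sigma$. We obtain
\begin{equation}\label{decay}
\sup_{0<t<T}e^{\sigma t}\|Z(t)\|_{E_*}+\|e^{\sigma t}\mathcal R\|_{L^8(0,T;E_0)}\le C\|Z(0)\|_{E_*} .
\end{equation}

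The manifold $\mathcal K=\varsigma e\,\iota_0(\Sigma)$ is exponentially attracting for $G$. Choose $t_0$ so that the time-$t_0$ map of $G$ at least halves the distance to $\mathcal K$ in a neighborhood of $\mathcal K$. By Gr\"onwall's inequality and \eqref{decay}, the distances $d_j=\dist(c(jt_0),\mathcal K)$ satisfy
$$d_{j+1}\le\tfrac12d_j+Ce^{-\sigma jt_0}\|Z(0)\|_{E_*}.$$
Between these times the distance is at most $C(d_j+e^{-\sigma jt_0}\|Z(0)\|_{E_*})$. Moreover, $d_0+\|Z(0)\|_{E_*}\le C\dist_{E_*}(X(0),\iota(\Sigma))$. If this initial distance is small, the solution never leaves the region where these estimates hold. It is therefore global, and its distance to $\iota(\Sigma)$ decays exponentially, as claimed.

\emph{Uniqueness.} Let $X^1$ be the solution of \eqref{weak} just constructed, with fluid content $\zeta^1$. Let $X^2$ be any weak solution with the same initial state, with fluid content $\zeta^2$. The difference $X=X^1-X^2$ takes values in $\cV_0$, by conservation of volume, and is an admissible test function. Since $\zeta^1$ is bounded and $k$ is smooth and bounded, $|k(\zeta^1)-k(\zeta^2)|\le C|n_X|$. Lemmas \ref{structure}(a) and \ref{strong}(d) give
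$$\frac d{dt}\|X\|_\cH^2+c\|X\|_\cV^2\le C\|\nabla p_{X^1}\|_{\mathbb F}\|X\|_\cH^{1/2}\|X\|_\cV^{3/2}\le c\|X\|_\cV^2+C\|\nabla p_{X^1}\|_{\mathbb F}^4\|X\|_\cH^2 .$$
As $\nabla p_{X^1}\in L^8(0,T;\mathbb F)$, Gr\"onwall's inequality gives $X=0$.
\end{proof}

\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{examples}]
For (a), apply Theorem \ref{main} to a nonvanishing field on a circle. For (c), let $\Sigma$ be a finite set. For (b), let $\xi$ generate the geodesic flow on the unit tangent bundle of a closed hyperbolic surface. This is a transitive Anosov flow. Every $C^1$-close field generates an Anosov flow that is orbit equivalent to it \cite{KH}.
\end{proof}

For completeness we record the standard energy argument for convergence.

\begin{proposition}\label{consolidation}
For steady data, suppose that $k$ is constant or that $S=0$. Then every global weak solution converges exponentially in $\cH$ to a steady state.
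\end{proposition}
\begin{proof}
There is a steady state $X^\infty$ with $X(0)-X^\infty\in\cH_0$. For constant $k$ it is given by the Lax--Milgram lemma. For $S=0$ it is a multiple of $\one$, or zero in the drained case. In both cases $Z=X-X^\infty$ satisfies
$$\frac1{2M}\frac d{dt}\|Z\|_\cH^2+\fe(Z,Z)+\int k(\zeta_X+\zeta^F)|\nabla p_Z|^2=0 .$$
Lemma \ref{structure}(a) gives exponential decay.
\end{proof}

Corollary \ref{dichotomy} follows from Proposition \ref{consolidation} and Corollary \ref{examples}(a). The proposition also shows that a nonzero fluid source is necessary for the behavior in Corollary \ref{examples}(a),(b).

\end{document}
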